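\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\IA}{\mathbb{A}}
\newcommand{\IG}{\mathbb{G}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Ik}{\Bbbk}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\DP}{\mathcal{DP}}
\newcommand{\cy}{\mathrm{CY}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\ksba}{\mathrm{KSBA}}
\newcommand{\GIT}{\mathrm{GIT}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\slc}{\mathrm{slc}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
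\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\wt}{wt}

\title[Log Calabi--Yau wall crossing via GIT]{Log Calabi--Yau wall crossing for cubic surfaces via a global GIT quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chu's theorems on the log Calabi--Yau wall crossing for unmarked cubic surfaces. We identify the index one moduli stack with a stack of GIT-semistable $(3,9)$ complete intersections in $\IP^3$, so that its good moduli space is a projective GIT quotient. A comparison of closed orbits shows that this quotient is the K-moduli space. The exceptional $\IP^3$ on the KSBA side is then found by computing one-parameter limits.
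\end{abstract}

\maketitle

\section{Introduction}

The sum $D_X$ of the twenty-seven lines on a smooth cubic surface $X$ belongs to $|-9K_X|$. The pairs $(X,cD_X)$ therefore have a K-moduli compactification when $c<1/9$ and a KSBA compactification when $c>1/9$.

Zhao \cite{Zhao24}, building on \cite{OSS16}, showed that the K-moduli space is always the GIT moduli space $M^{\GIT}$ of cubic surfaces. For $c$ slightly above $1/9$, Gallardo--Kerr--Schaffler \cite{GKS21} identified the normalized KSBA space of marked cubic surfaces with Naruki's compactification \cite{Naruki82}. At $c=1/9$, Blum--Liu \cite[Section 7.1]{BL24} used the boundary polarized CY pairs of \cite{ABB23} to define a stack $\CY^{\cy}$. It contains the unmarked K-moduli and KSBA stacks $\CY^{\K}$ and $\CY^{\ksba}$ as open substacks.

Chu \cite{Chu26} studied the open substack $\CY_1^{\cy}\subset\CY^{\cy}$ on which $K_X$ is Cartier, constructed its good moduli space, and determined the two wall crossing morphisms. We give a simpler proof of these results, which are \cite[Theorems 1.1 and 1.2]{Chu26}. The first of them comes out in a more precise form.

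\begin{thm}[Theorem \ref{thm:quotient}]\label{thm:A}
There is a projective variety $Z$, with a $\PGL_4$-action and an ample $\SL_4$-linearized line bundle, such that $\CY_1^{\cy}\cong[Z^{\sst}/\PGL_4]$. Consequently there is a good moduli space morphism
\[
\phi_{\cy}:\CY_1^{\cy}\longrightarrow Y_1^{\cy}:=Z^{\sst}\git\SL_4
\]
whose target is projective, and in particular separated and of finite type.
\end{thm}

Let $p_0$ be the point of $\CY_1^{\cy}$ given by $(X_0,\frac19D_0)$, where
\[
X_0=(x_1x_2x_3=0)\subset\IP^3,\qquad D_0=(x_0^9=0)|_{X_0},
\]
and put $q_0=\phi_{\cy}(p_0)$.

\begin{thm}[Corollary \ref{cor:wall}]\label{thm:B}
Both $\CY^{\K}$ and $\CY^{\ksba}$ lie in $\CY_1^{\cy}$. The resulting morphisms of good moduli spaces
\[
Y^{\K}\xrightarrow{\ \pi_{\K}\ }Y_1^{\cy}\xleftarrow{\ \pi_{\ksba}\ }Y^{\ksba}
\]
satisfy the following.
\begin{enumerate}
\item $\pi_{\K}$ is an isomorphism, and $Y_1^{\cy}\cong M^{\GIT}$.
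\item $\pi_{\ksba}$ is an isomorphism over $Y_1^{\cy}\setminus\{q_0\}$, and its reduced fiber $E$ over $q_0$ is a divisor isomorphic to $\IP^3$.
\end{enumerate}
\end{thm}

In \cite{Chu26}, the good moduli space comes from the criterion of \cite{AHLH23}, which is verified using sources, complements and the deformation theory of the Gorenstein index. Both morphisms are then described through an \'etale chart at $p_0$ and a local VGIT analysis. Constructing that chart is the longest part of the argument, since one must show that the stack is unibranch at $p_0$ and that an explicit family is unramified there.

We need none of these steps. A pair in $\CY_1^{\cy}$ is given by a cubic form $F$ and a form $G$ of degree $9$ modulo $F$. On the projective bundle of all such $(F,G)$, the line bundle $\CO(9,1)$ is ample, and its Hilbert--Mumford weights are log discrepancies. Hence slc pairs are semistable. The projective variety $M^{\GIT}$ then surjects onto the quotient, and this tells us all the closed orbits. Theorem \ref{thm:A} and Theorem \ref{thm:B}(1) follow together. For Theorem \ref{thm:B}(2) we compute the KSBA limit of an arc directly, so Naruki's space and the classification of its boundary pairs in \cite{GKS21} are not needed either. We do not recover the \'etale chart itself, which is an auxiliary result of \cite{Chu26}.

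Several ingredients come from earlier work. The projective bundle and its ample cone are due to Benoist \cite{Benoist14}, and the case of degrees $(2,3)$ is studied in \cite{CJL14}. Deducing GIT stability from log canonicity goes back to \cite{Hacking04,KL04}. The surjectivity argument is modeled on the moduli continuity method \cite{OSS16,GMS21}, and seminormality is used as in \cite{BL24}. The family in Section \ref{sec:planes}, the formula for its limit divisors and the coordinates on $E$ are those of \cite{Chu26}. That family combines the classical degeneration to three planes \cite{Segre42} with the Luna slice at the $3A_2$ cubic, for which see \cite{CGHL22}. No result of \cite{Chu26} is used.

Section \ref{sec:pre} collects background on the moduli stack and on lines on cubic surfaces. Section \ref{sec:git} proves Theorem \ref{thm:A}. Section \ref{sec:planes} computes limits of the twenty-seven lines on three planes, and Section \ref{sec:wall} deduces Theorem \ref{thm:B}.

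\subsection*{AI disclosure}
This paper, including its proofs, was written by a language model.

\section{Preliminaries}\label{sec:pre}

The ground field $\Ik$ is algebraically closed of characteristic $0$. We write $V_d$ for the space of forms of degree $d$ in $x_0,\dots,x_3$, and $B=\IP(V_3)$ for the space of cubic surfaces.

\subsection{Boundary polarized CY pairs}
A \emph{boundary polarized CY pair} is a connected projective slc pair $(X,\Delta)$ such that $K_X+\Delta\sim_{\IQ}0$ and $\Delta$ is $\IQ$-Cartier and ample. Let $\CM$ be the stack of such surface pairs $(X,\frac19D)$ with $D$ integral, $9K_X+D\sim0$ and $\chi(\omega_X^{[-m]})=\frac32m(m+1)+1$. In a family over $T$, the morphism $X\to T$ is flat and projective, $D$ is a K-flat relative Mumford divisor, and $\omega_{X/T}^{[9]}(D)$ is trivial locally on $T$. Moreover, all the sheaves $\omega_{X/T}^{[m]}(qD)$ are flat and commute with base change. The stack $\CM$ is algebraic and locally of finite type \cite[Definition 2.27 and Theorem 2.32]{BL24}.

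We use three general facts about pairs.
\begin{itemize}
\item Relative Cartier divisors are K-flat, and being slc is an open condition in a flat proper family of Gorenstein surfaces with a relative Cartier divisor of fixed weight \cite[Chapters 4 and 7]{Kollar23}.
\item (Inversion of adjunction, \cite[Theorem 4.9]{Kollar13}.) Let $X,S\subset\IP^3$ be surfaces with no common component. If $(X,cS|_X)$ is slc (resp.\ klt), then $(\IP^3,X+cS)$ is lc (resp.\ plt) near $X$.
\item If $X$ is a connected reduced projective Gorenstein surface with $-K_X$ ample and $K_X^2=3$, then $|-K_X|$ embeds $X$ as a cubic in $\IP^3$. See \cite{HW81} for normal $X$ and \cite[0.5 and Corollary 4.10]{Reid94} otherwise.
\end{itemize}

\subsection{Seminormality}\label{ss:sn}
The following facts can be found in \cite{GT80,Swan80}. The seminormalization of a variety is finite and bijective, it commutes with smooth base change, and morphisms from seminormal schemes lift to it uniquely. In characteristic $0$, a finite bijective morphism of varieties with seminormal target is an isomorphism.

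A reduced ring is seminormal if and only if each solution of $b^3=c^2$ has the form $(b,c)=(a^2,a^3)$. Such an $a$ is unique, so it is invariant under any automorphism fixing $b$ and $c$. Thus \emph{a GIT quotient of a seminormal variety is seminormal}.

\subsection{Cubic surfaces and their lines}\label{ss:cubics}
A cubic surface is GIT-stable (resp.\ semistable) if and only if its singularities are of type $A_1$ (resp.\ $A_1$ or $A_2$). The only closed orbit in $B^{\sst}$ that is not stable is that of
\[
X_*=(x_1x_2x_3=x_0^3);
\]
see \cite[Section 7.2]{Mukai03}. We put $M^{\GIT}=B^{\sst}\git\SL_4$. A semistable cubic contains finitely many lines \cite{BW79}. On a stable cubic, a line through $n\le2$ nodes is the limit of $2^n$ of the twenty-seven lines of a smoothing \cite{Cayley69}.

The next lemma gives the classical covariant of Salmon and Clebsch. We need only its existence.

\begin{lem}\label{lem:salmon}
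There is a bihomogeneous polynomial $\Phi(F;x)$ on $V_3\times\Ik^4$, of degree $9$ in $x$, with the following properties.
\begin{enumerate}
\item On any cubic $X=(F=0)$, the zero set of $\Phi(F):=\Phi(F;\cdot)$ is the union of the lines in $X$. If $X$ is smooth, the divisor of $\Phi(F)$ is the sum of the lines.
\item For some $e\in\IZ$, we have $\Phi(F\circ g;x)=\det(g)^e\,\Phi(F;gx)$ for all $g\in\GL_4$.
\end{enumerate}
\end{lem}

\begin{proof}
The universal cubic $\CX\subset B\times\IP^3$ is a projective bundle over $\IP^3$. So it is smooth, and its line bundles are the $\CO_{\CX}(a,b)$. Let $\CD\subset\CX$ be the set of $(X,x)$ such that $x$ lies on a line in $X$. It is the image of a projective bundle over the variety of pointed lines, and its general fiber over $B$ is a curve. Hence it is a prime divisor, cut out by a section of some $\CO_{\CX}(a,b)$. The general fiber is reduced of degree $27$, so $b=9$. For degree reasons, each line of each smooth cubic then has multiplicity one.

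Since $\CD$ is invariant, $\GL_4$ acts on the section through a character. Line bundles on $B\times\IP^3$ have no $H^1$, so the section lifts to a polynomial. By complete reducibility, we can choose a lift on which $\GL_4$ acts through the same character.
\end{proof}

For a semistable cubic $X=(F=0)$, let $D_X$ be the divisor of $\Phi(F)$ on $X$. A line in $X_*$ meets each of the planes $x_1=0$, $x_2=0$, $x_3=0$ in a point with $x_0=0$. These three points cannot all coincide, so the line lies in the plane $x_0=0$. Thus $X_*$ contains three lines, and by symmetry
\begin{equation}\label{eq:DXstar}
D_{X_*}=(x_0^9=0)|_{X_*}.
\end{equation}

The following is also proved in \cite{GKS21}.

\begin{lem}\label{lem:klt}
If $X$ is a stable cubic, then $(X,\frac19D_X)$ is klt.
\end{lem}

\begin{proof}
The lines through a smooth point $x$ are components of the tangent plane section at $x$. If none of them joins two nodes, then $\mult_xD_X\le3\cdot2$. If one of them does, then the section is singular at three points of that line, so it contains the line twice, and $\mult_xD_X\le2\cdot4$. In both cases $\mult_xD_X<9$, so the pair is klt at $x$.

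At a node, write $F=x_0f_2+f_3$ with $f_d$ a form of degree $d$ in $x_1,x_2,x_3$. The lines through the node correspond to the points of the length $6$ scheme $f_2=f_3=0$, and a line through a second node gives a nonreduced point. So their coefficients in $D_X$ add up to at most $12$. Blowing up the node gives a log resolution near it. In the crepant pullback of $\frac19D_X$, the exceptional $(-2)$-curve has coefficient at most $6/9$, and each line has coefficient at most $4/9$.
\end{proof}

\section{The CY-moduli stack as a GIT quotient}\label{sec:git}

\begin{construction}[{\cite[Section 7.1]{BL24}}]\label{con:stack}
Take the closure in $\CM$ of the locus where $X$ is a smooth cubic and $D$ is a smooth curve, and let $\DP^{\cy}_{3,9}$ be its seminormalization. Inside $\DP^{\cy}_{3,9}$, take the closure of the locus $\CY$ of pairs $(X,\frac19D_X)$ with $X$ a smooth cubic. Its seminormalization is $\CY^{\cy}$. The open substacks $\CY_1^{\cy}$, $\CY^{\K}$ and $\CY^{\ksba}$ are defined respectively by the conditions that $K_X$ is Cartier, that $(X,\frac{1-\varepsilon}9D)$ is K-semistable, and that $(X,\frac{1+\varepsilon}9D)$ is KSBA-stable, for $0<\varepsilon\ll1$.
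\end{construction}

By the general theory of K-moduli and KSBA moduli, $\CY^{\K}$ and $\CY^{\ksba}$ have projective good moduli spaces $Y^{\K}$ and $Y^{\ksba}$, and the latter is a coarse moduli space \cite[Theorems 2.37 and 2.39]{BL24}. These are not needed until Section \ref{sec:wall}.

\subsection{The parameter space}
Let $H\to B$ be the projective bundle whose fiber over $F$ is the space of lines in $V_9/FV_6$. We write its points as $(F,G)$ with $F\nmid G$. Let $\CO(a,b)$ be the $\SL_4$-linearized line bundle on $H$ whose dual has fiber $(\Ik F)^{\otimes a}\otimes(\Ik\overline G)^{\otimes b}$ at $(F,G)$, where $\overline G$ is the class of $G$.

When $F$ and $G$ are coprime, we put $X=(F=0)$ and $D=(G=0)|_X$. Let $H^{\slc}\subset H$ be the invariant open set where $F,G$ are coprime and $(X,\frac19D)$ is slc.

Lemma \ref{lem:salmon} gives an equivariant section of $H$ over $B^{\sst}$,
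\[
\sigma(F)=(F,\Phi(F)).
\]
Let $Z$ be the seminormalization of the closure of $\sigma(B^{\sst})$ in $H$. It is a projective variety with a $\PGL_4$-action. We identify its points with their images in $H$, and write $Z^{\slc}$ for the preimage of $H^{\slc}$. Since a section is a closed immersion, $\sigma$ identifies $B^{\sst}$ with the dense open subset $Z\times_BB^{\sst}$ of $Z$.

\begin{lem}\label{lem:stack}
We have $\CY_1^{\cy}\cong[Z^{\slc}/\PGL_4]$.
\end{lem}

\begin{proof}
Let $\CM_1\subset\CM$ be the open substack where $K_X$ is Cartier, and let $f:(X,\frac19D)\to T$ be a family in $\CM_1$. Its fibers are anticanonically embedded cubics. So $f_*\omega_{X/T}^{-1}$ is locally free of rank $4$, commutes with base change, and embeds $X$ as a relative cubic in a $\IP^3$-bundle. Locally on $T$ we have $\CO_X(D)\cong\omega_{X/T}^{-9}$. Hence $D$ is a relative Cartier divisor, cut out by a form $G$ of degree $9$ that is unique modulo $F$ and up to a unit. A trivialization of the $\IP^3$-bundle therefore gives a morphism $T\to H^{\slc}$. Conversely, the tautological family over $H^{\slc}$ belongs to $\CM_1$. Thus $\CM_1\cong[H^{\slc}/\PGL_4]$.

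This stack is smooth and irreducible, so the first closure and seminormalization in Construction \ref{con:stack} leave it unchanged. The second closure and seminormalization can be computed on the smooth atlas $H^{\slc}$, where they give $Z^{\slc}$.
\end{proof}

The next lemma is a special case of \cite[Section 2.2]{Benoist14}. We repeat Benoist's division argument.

\begin{lem}\label{lem:ample}
The line bundle $\CO(9,1)$ is ample on $H$.
\end{lem}

\begin{proof}
Let $c$ be the coefficient of $x_0^3$ in $F$. Seven steps of long division in $x_0$ give
\[
c^7G=AF+R,\qquad\deg_{x_0}R\le2.
\]
The coefficients of $R$ are polynomials of bidegree $(7,1)$ in $(F,G)$. By uniqueness of the remainder for $c\ne0$, they depend only on $G$ modulo $F$. So they are sections of $\CO(7,1)$, and they have no common zero where $c\neq0$. Varying the coordinates shows that $\CO(7,1)$ is globally generated. It has degree one on the fibers of $H\to B$, so the induced morphism $H\to B\times\IP^N$ is finite. Finally, $\CO(9,1)$ is the pullback of $\CO(2)\boxtimes\CO(1)$.
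\end{proof}

From now on, stability on $H$ and on $Z$ refers to $\CO(9,1)$. The two notions agree because $Z\to H$ is finite \cite[Theorem 1.19]{GIT}.

\begin{lem}\label{lem:HM}
Every point $(F,G)\in H^{\slc}$ is semistable. It is stable if $(X,\frac19D)$ is klt.
\end{lem}

\begin{proof}
Take a nontrivial one-parameter subgroup of $\SL_4$. In suitable coordinates it acts by $x_i\mapsto s^{w_i}x_i$, with $w_0\le\dots\le w_3$ and $\sum w_i=0$. For a nonzero form $A$, let $\ord A$ be the least weight of a monomial of $A$, and let $\init A$ be the part of $A$ of that weight.

Choose $G$ in its class modulo $F$ so that $\ord G$ is maximal. Then $\init F\nmid\init G$, since otherwise subtracting a multiple of $F$ would increase $\ord G$. So the limit of $(F,G)$ as $s\to0$ is $(\init F,\init G)$, and the Hilbert--Mumford weight is
\[
\mu=-9\ord F-\ord G.
\]
We must show that $\mu\ge0$, and that $\mu>0$ in the klt case.

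Let $v$ be the monomial valuation with $v(x_i/x_0)=w_i-w_0$. It is a positive multiple of a divisorial valuation, and its center is the linear space $\Lambda=\{x_i=0\text{ whenever }w_i>w_0\}$. Its log discrepancy with respect to $(\IP^3,X+\frac19(G=0))$ is
\[
\sum_i(w_i-w_0)-(\ord F-3w_0)-\tfrac19(\ord G-9w_0)=\frac\mu9.
\]
If $\Lambda$ meets $X$, then $\mu\ge0$ by inversion of adjunction. In the klt case, the only divisor of log discrepancy $0$ whose center meets $X$ is the normal cubic $X$ itself, so $\mu>0$.

If $\Lambda$ misses $X$, then $\Lambda$ is the point $[1:0:0:0]$. So $w_0<w_1$, and $x_0^3$ occurs in $F$. Therefore $-\mu/9\le3w_0+w_3<\sum w_i=0$.
\end{proof}

\subsection{The good moduli space and its points}

\begin{thm}\label{thm:quotient}
We have $Z^{\slc}=Z^{\sst}$. Hence $\CY_1^{\cy}\cong[Z^{\sst}/\PGL_4]$ has the projective good moduli space $Y_1^{\cy}=Z^{\sst}\git\SL_4$. Moreover:
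\begin{enumerate}
\item the closed points of $\CY_1^{\cy}$ are $p_0$ and the pairs $(X,\frac19D_X)$ with $X$ a stable cubic, and the latter are stable points of $Z$;
\item $\sigma$ induces an isomorphism $M^{\GIT}\to Y_1^{\cy}$.
\end{enumerate}
\end{thm}

\begin{proof}
We use repeatedly that an invariant open set contains every point whose orbit closure meets it.

By \eqref{eq:DXstar}, the points $(x_1x_2x_3-tx_0^3,\,x_0^9)$ with $t\ne0$ lie in the orbit of $\sigma(X_*)$. So their limit $z_0=(x_1x_2x_3,\,x_0^9)$ belongs to $Z$. It represents $(X_0,\frac19D_0)$, which is slc because each component of its normalization is a plane with a triangle of lines. Thus $z_0$ and $\sigma(X_*)$ lie in $Z^{\slc}$. So does $\sigma(X)$ for stable $X$, by Lemma \ref{lem:klt}. This accounts for all closed orbits of $B^{\sst}$, and with Lemma \ref{lem:HM} we obtain
\[
\sigma(B^{\sst})\subset Z^{\slc}\subset Z^{\sst}.
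\]
Hence $\sigma$ induces a morphism $\pi:M^{\GIT}\to Z^{\sst}\git\SL_4$. It is dominant and its source is projective, so it is surjective.

Each point of the target corresponds to a unique closed orbit in $Z^{\sst}$, which we now identify. If $X$ is stable, then $\sigma(X)$ is stable by Lemmas \ref{lem:klt} and \ref{lem:HM}, so its orbit is the closed orbit over $\pi([X])$. The fiber of $Z^{\sst}$ over $\pi([X_*])$ is affine and contains $z_0$, which is fixed by the diagonal torus. The orbit of $z_0$ under the upper triangular group is therefore an orbit of a unipotent group on an affine variety, hence closed \cite[Theorem 2]{Rosenlicht61}. As the flag variety is complete, $\SL_4\cdot z_0$ is closed in $Z^{\sst}$ too.

Since $\pi$ is surjective, these are all the closed orbits of $Z^{\sst}$. They lie in the invariant open set $Z^{\slc}$, so $Z^{\slc}=Z^{\sst}$. Lemma \ref{lem:stack} and \cite[Theorem 13.6]{Alper13} now give the good moduli space, and (1) follows.

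Distinct points of $M^{\GIT}$ give distinct closed orbits, because the underlying cubics are not projectively equivalent. So $\pi$ is bijective, and being proper, it is finite. Its target is seminormal by Section \ref{ss:sn}. Hence $\pi$ is an isomorphism.
\end{proof}

\section{Degenerations to three planes}\label{sec:planes}

Following \cite{Chu26}, for $t\in\IA^1$ and $u=(P_i,Q_i)_{i=1}^3\in\IA^6$ we set
\[
F_{t,u}=x_1x_2x_3-tC_u,\qquad C_u=x_0^3+\sum_{i=1}^3(P_ix_0x_i^2+Q_ix_i^3).
\]
Thus $F_{1,0}$ defines $X_*$, and $F_{0,u}$ defines $X_0$. Let $\lambda_{i1},\lambda_{i2},\lambda_{i3}$ be the roots of $r^3+P_ir+Q_i$. For $\{i,j,k\}=\{1,2,3\}$, they are the values of $x_0/x_i$ at which $C_u$ vanishes on the double line $\Delta_i=(x_j=x_k=0)$ of $X_0$. Let $D_u$ be the divisor on $X_0$ whose equation on the plane $x_k=0$ is
\begin{equation}\label{eq:Du}
\prod_{a,b=1}^3(x_0-\lambda_{ia}x_i-\lambda_{jb}x_j).
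\end{equation}
For $u=0$, this is the divisor $D_0$ of the introduction.

\begin{prop}\label{prop:limit}
There are an open set $U\subset\IA^1\times\IA^6$ containing $\{t=0\}$ and a morphism $\tau:U\to Z$ such that $\tau(t,u)=\sigma(F_{t,u})$ whenever $F_{t,u}$ is semistable, and $\tau(0,u)$ represents $(X_0,\frac19D_u)$ for every $u$.
\end{prop}

\begin{proof}
\emph{Step 1: construction of $\tau$.} Let $e_1,e_2,e_3$ be the standard basis of $\IZ^3$, with sum $\mathbf 1$. Assign the weights
\[
\wt x_0=0,\quad\wt x_i=e_i,\quad\wt t=\mathbf 1,\quad\wt P_i=-2e_i,\quad\wt Q_i=-3e_i.
\]
Then $F_{t,u}$ has weight $\mathbf 1$. By Lemma \ref{lem:salmon}(2) for diagonal matrices, the polynomial $\Phi(F_{t,u})\in\Ik[t,u,x]$ is homogeneous of weight $m\mathbf 1$ for some $m\in\IZ$. It is nonzero at $u=0$, so $m\ge0$.

A monomial of weight $m\mathbf 1$ in which $t$ has exponent $q<m$ is divisible by $(x_1x_2x_3)^{m-q}$. Replacing this factor by $(tC_u)^{m-q}$ in each such monomial gives
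\[
\Phi(F_{t,u})\equiv t^mG_{t,u}\pmod{F_{t,u}},
\]
where $G_{t,u}\in\Ik[t,u,x]$ has weight $0$ and degree $9$ in $x$. Let $\gamma\in\Ik$ be the coefficient of the monomial $x_0^9$ in this polynomial. The weights force
\[
G_{t,0}=\gamma x_0^9\qquad\text{and}\qquad G_{0,u}(1,0,0,0)=\gamma.
\]
Since $\Phi(F_{1,0})$ does not vanish on $X_*$, the first equality shows that $\gamma\ne0$. We rescale $\Phi$ so that $\gamma=1$. The second equality then shows that $G_{0,u}$ vanishes on no component of $X_0$.

So $(t,u)\mapsto(F_{t,u},G_{t,u})$ is a morphism to $H$ on the open set $U=\{F_{t,u}\nmid G_{t,u}\}$, which contains $\{t=0\}$. It agrees with $\sigma$ on the dense open set where $F_{t,u}$ is semistable. As $U$ is smooth, it lifts to a morphism $\tau:U\to Z$.

\emph{Step 2: the support of the limit.} Every component of $S=\{F_{t,u}=G_{t,u}=0\}\subset\IA^7\times\IP^3$ has dimension at least $8$, while $S\cap\{t=0\}$ has dimension $7$. So $S\cap\{t\ne0\}$ is dense in $S$.

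For $t\neq0$, each point of the fiber $S_{t,u}$ lies on a line contained in $(F_{t,u}=0)$, by Lemma \ref{lem:salmon}(1). This line meets each plane $x_i=0$, so it meets each of the three curves $(x_i=C_u=0)$. The existence of a line with these properties is a closed condition on $(t,u,x)$, because the Grassmannian is proper. It therefore holds on all of $S$.

For $t=0$, such a line lies in some plane $x_k=0$. It then joins a zero of $C_u$ on $\Delta_i$ to a zero of $C_u$ on $\Delta_j$, so it is one of the lines in \eqref{eq:Du}. None of these is a double line of $X_0$. Hence the plane curve $G_{0,u}=x_k=0$ is supported on the zero set of \eqref{eq:Du}.

\emph{Step 3: the multiplicities.} Regard the roots as variables, subject only to $\lambda_{l1}+\lambda_{l2}+\lambda_{l3}=0$ for $l=1,2,3$. The nine factors of \eqref{eq:Du} are then distinct primes in a polynomial ring. By Step 2 and the Nullstellensatz, $G_{0,u}|_{x_k=0}$ is a constant times a product of powers of them. It is unchanged by permuting the $\lambda_{ia}$ or the $\lambda_{jb}$, so the nine exponents are equal. It is also monic of degree $9$ in $x_0$, so it equals \eqref{eq:Du}.
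\end{proof}

Let $W=(\IA^2\setminus\{0\})^3\subset\IA^6$. This is the set of $u$ for which none of the three cubics $r^3+P_ir+Q_i$ has a triple root.

\begin{cor}\label{cor:stable}
For $u\in W$, the pair $(X_0,\frac19D_u)$ is a point of $\CY^{\ksba}$.
\end{cor}

\begin{proof}
Consider the nine lines \eqref{eq:Du} on the plane $x_k=0$. At most four of them coincide, at most six pass through any point of $\Delta_i\cup\Delta_j$, and none passes through $\Delta_i\cap\Delta_j$. Give them weight $\frac16$, and give $\Delta_i$ and $\Delta_j$ weight $1$. The resulting line arrangement has coefficients at most $1$ and multiplicity at most $2$ at every point, so it is lc. Thus $(X_0,cD_u)$ is slc for $c\le\frac16$, and $K_{X_0}+cD_u$ is ample for $c>\frac19$. The pair belongs to $\CY^{\cy}$ by Proposition \ref{prop:limit} and Lemma \ref{lem:stack}.
\end{proof}

\section{KSBA limits and wall crossing}\label{sec:wall}

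\subsection{The KSBA-stable pairs}

\begin{prop}\label{prop:ksba}
The $\Ik$-points of $\CY^{\ksba}$ are the pairs $(X,\frac19D_X)$ with $X$ a stable cubic and the pairs $(X_0,\frac19D_u)$ with $u\in W$. In particular, $\CY^{\ksba}\subset\CY_1^{\cy}$.
\end{prop}

\begin{proof}
The listed pairs lie in $\CY^{\ksba}$ by Lemma \ref{lem:klt} and Corollary \ref{cor:stable}. Conversely, since $\CY$ is dense, any $\Ik$-point of $\CY^{\ksba}$ is the special fiber of a family over $R=\Ik[[s]]$ whose generic fiber is a smooth cubic with its lines. The coarse space $Y^{\ksba}$ is separated. So it suffices to extend this generic fiber, after a finite base change, to a family whose special fiber is on the list.

By semistable reduction in GIT \cite[Proposition 2.1]{Shah80}, after a base change the generic cubic is defined by a form $F$ over $R$ whose reduction is semistable with closed orbit. If the reduction is stable, then $\sigma(F)$ is the required family.

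Otherwise we may assume that $F$ reduces to $F_{1,0}$. The morphism
\[
\GL_4\times\IA^6\longrightarrow V_3,\qquad(g,u)\longmapsto F_{1,u}\circ g
\]
is smooth at $(1,0)$. Indeed, the Jacobian ideal of $F_{1,0}$ is $(x_0^2,x_1x_2,x_1x_3,x_2x_3)$, and the cubic monomials outside it are the $x_0x_i^2$ and $x_i^3$ with $1\le i\le3$. By Hensel's lemma, we may therefore assume that $F=F_{1,u}$ with all $P_i,Q_i\in sR$.

No pair $(P_i,Q_i)$ is zero, since the generic cubic would then be singular at the $x_i$-coordinate point. After adjoining a sixth root of $s$, the numbers
\[
n_i=\min\{\tfrac12\ord_sP_i,\ \tfrac13\ord_sQ_i\}
\]
are positive integers. The substitution $x_i\mapsto s^{-n_i}x_i$ turns $F_{1,u}$ into a scalar multiple of $F_{t,u'}$, where
\[
t=s^{n_1+n_2+n_3},\qquad u'=(s^{-2n_i}P_i,\ s^{-3n_i}Q_i)_{i=1}^3.
\]
By the choice of the $n_i$, the point $(t,u')$ is defined over $R$ and reduces to a point of $\{0\}\times W$. So $\tau(t,u')$ is the required family.
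\end{proof}

\subsection{The two morphisms}

\begin{cor}\label{cor:wall}
The stacks $\CY^{\K}$ and $\CY^{\ksba}$ are contained in $\CY_1^{\cy}$, and:
\begin{enumerate}
\item $\pi_{\K}$ is an isomorphism, and $Y_1^{\cy}\cong M^{\GIT}$;
\item $\pi_{\ksba}$ is an isomorphism over $Y_1^{\cy}\setminus\{q_0\}$, and $E=\pi_{\ksba}^{-1}(q_0)_{\mathrm{red}}$ is a divisor isomorphic to $\IP^3$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By \cite{OSS16} and \cite[Theorem 3.1 and Corollary 3.8]{Zhao24}, a point of $\CY^{\cy}$ lies in $\CY^{\K}$ if and only if its surface is a GIT-semistable cubic. So $\CY^{\K}$ is the open substack $[\sigma(B^{\sst})/\PGL_4]$ of $\CY_1^{\cy}$, and $\pi_{\K}$ is the isomorphism of Theorem \ref{thm:quotient}(2).

(2) The inclusion is part of Proposition \ref{prop:ksba}. Put $Y^\circ=Y_1^{\cy}\setminus\{q_0\}$. A fiber of a GIT quotient that contains a stable point is a single orbit. So by Theorem \ref{thm:quotient}(1), the open substack $\phi_{\cy}^{-1}(Y^\circ)$ consists of the pairs $(X,\frac19D_X)$ with $X$ stable, and it lies in $\CY^{\ksba}$. Both $Y^\circ$ and $\pi_{\ksba}^{-1}(Y^\circ)$ are good moduli spaces of this substack, so $\pi_{\ksba}$ is an isomorphism over $Y^\circ$.

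By Proposition \ref{prop:ksba}, the points of $E$ are then the pairs $(X_0,\frac19D_u)$ with $u\in W$. Thus $\tau$ induces a surjective morphism $W\to E$. Let $\Gamma=\IG_m^3\rtimes S_3$ act on $\IP^3$ by scaling and permuting $x_1,x_2,x_3$. Let it act on $W$ with weights $(-2,-3)$ on each factor and by permuting the factors. Then $gD_u=D_{gu}$ for $g\in\Gamma$, so $W\to E$ is invariant. The quotient of $W$ by $\Gamma$ is
\[
\rho:W\longrightarrow\Sym^3\IP^1=\IP^3,\qquad u\longmapsto\sum_{i=1}^3[P_i^3:Q_i^2].
\]
We obtain a surjective morphism $\alpha:\IP^3\to E$, for which we now construct a left inverse.

Write the reduced preimage of $E$ in $\CY^{\ksba}$ as $[\Sigma/\PGL_4]$, with $\Sigma\subset Z$. Its good moduli space is $E$ \cite[Lemma 4.14]{Alper13}. The reduced scheme $\Sigma$ maps into the orbit of $X_0$ in $B$. So \'etale locally on $\Sigma$ there are coordinates in which $F=x_1x_2x_3$. The divisor avoids the triple point of $X_0$, so we can scale $G$ to be monic in $x_0$. A unique substitution $x_0\mapsto x_0+\sum_{i=1}^3c_ix_i$ then removes the terms $x_0^8x_i$. The stabilizer of $X_0$ in $\PGL_4$ is the semidirect product of the group of these substitutions with $\Gamma$. Hence, at each point, the normalized coordinates are unique up to $\Gamma$.

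In these coordinates, let $3P_i$ and $3Q_i$ be the coefficients of $x_0^7x_i^2$ and $x_0^6x_i^3$ in $G$. None of the coefficients used here depends on the choice of $G$ modulo $F$. For the pair $(X_0,\frac19D_u)$ this recipe returns $u$, because \eqref{eq:Du} restricts on $\Delta_i$ to
\[
(x_0^3+P_ix_0x_i^2+Q_ix_i^3)^3=x_0^9+3P_ix_0^7x_i^2+3Q_ix_0^6x_i^3+\cdots.
\]
So the recipe defines morphisms to $W$, \'etale locally on $\Sigma$, whose composites with $\rho$ agree at all points of the overlaps. As $\Sigma$ is reduced, these composites glue to a $\PGL_4$-invariant morphism $\Sigma\to\IP^3$. It descends to a morphism $\beta:E\to\IP^3$ with $\beta\circ\alpha=\mathrm{id}$.

Being a section of a separated morphism, $\alpha$ is a closed immersion. It is surjective and $E$ is reduced, so it is an isomorphism. Finally, $Y^{\ksba}$ is irreducible of dimension $4$, so $E\cong\IP^3$ is a divisor.
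\end{proof}

\end{document}
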